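# Fermionic Genuine Multiparty Negativity from the Covariance Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fermionic genuine multiparty negativity (fGMN) is defined by a semidefinite program of size exponential in the number of modes. It is at most the smallest bipartite negativity, with equality for pure and stabilizer states. For every Gaussian state, we bound the logarithmic gap between the two by an explicit function of the covariance matrix. For free-fermion ground states and parties of size $L$, the gap is $O(1)$ in critical chains, $O(L^{d-2})$ in gapped systems of dimension $d\ge2$, and $O(L^{d-1})$ with a Fermi surface. The fGMN therefore saturates the bipartite area and logarithmic laws, including their coefficients. Saturation had also been expected for Gibbs states, but there it fails. For $P$ large parties in a row in $d\ge2$, the ratio of the two logarithmic measures tends to $(P-1)/(2P-3)$ at high temperature, for every translation-invariant finite-range quadratic Hamiltonian that couples neighboring parties.

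## I. Introduction

A state has genuine multiparty entanglement (GME) if it is not a mixture of states that are each separable across some cut. Allen, Lyu and Witczak-Krempa [1] recently gave a computable measure of GME for fermions. Their fGMN combines the genuine multiparty negativity [2,3] with the fermionic partial transpose [4]. They proved that it never exceeds the minimum bipartite negativity, and that the two agree on pure states and mixed stabilizer states. For other states one must solve a semidefinite program (SDP) on the full Fock space, which is practical only for a few modes.

Ref. [1] leaves two related questions open. Can the fGMN of a Gaussian state be obtained from its covariance matrix? And for large parties, does it saturate the bipartite bound in ground and Gibbs states, in particular when that bound obeys a logarithmic law? Saturation was expected because of a heuristic locality argument by Lyu, Lauand and Witczak-Krempa [5]. The closest rigorous covariance bounds, due to Matsuda and Gong [6], concern a single cut. They do not bound the fGMN from below, since a state can be entangled across every cut without having GME.

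Here we give two-sided covariance bounds on the fGMN of every Gaussian state, and use them to answer the saturation question for free fermions. Section II collects the tools, and Section III states and proves the bounds. Section IV shows that ground states saturate the bipartite bound, while high-temperature Gibbs states miss it by a universal factor.

## II. Preliminaries

We consider $N$ modes with Majorana operators $\gamma_1,\dots,\gamma_{2N}$, shared by parties $A_1,\dots,A_P$. There are $M=2^{P-1}-1$ cuts $m=A|B$. An operator is *even* if it commutes with total fermion parity.

We write $\|\cdot\|$ for the operator norm and $\|T\|_q^q$ for the sum of the $q$-th powers of the singular values of $T$. For $0<q\le1$ we use the standard inequality $\|T+T'\|_q^q\le\|T\|_q^q+\|T'\|_q^q$.

### A. Fermionic genuine multiparty negativity

The fermionic partial transpose $R_m$ multiplies a Majorana monomial by $i$ for each of its factors in $A$. The convention of Ref. [1] differs by signs of Majorana operators, which do not affect trace norms. Set

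$$\|O\|_{(m)}=\|O^{R_m}\|_1,\qquad \mathcal E_m=\ln\|\rho\|_{(m)},\qquad \mathcal E_{\min}=\min_m\mathcal E_m .$$

We study the fGMN $\mathcal N^F$ in the logarithmic form $\mathcal G=\ln(1+2\mathcal N^F)$. The dual SDP derived in Ref. [1] reads

$$e^{\mathcal G}=\min\Big\{\sum_m\|\sigma_m\|_{(m)}\;:\;\sigma_m\succeq0,\ \sum_m\sigma_m=\rho\Big\}.\tag{1}$$

Averaging over conjugation by parity lets us take every $\sigma_m$ even. A decomposition with one term gives $\mathcal G\le\mathcal E_{\min}$.

Distinct monomials are orthogonal under the trace, so $\operatorname{tr}(\sigma W)=\operatorname{tr}(\sigma^{R_m}W^{R_m^{-1}})$. Hence

$$|\operatorname{tr}(\sigma W)|\le\|\sigma\|_{(m)}\,\|W^{R_m^{-1}}\|.\tag{2}$$

### B. Gaussian states

Following Ref. [7], we identify an operator with its Grassmann symbol, replacing $\gamma_a$ by $\theta_a$ in each monomial. The Gaussian state with covariance $\Gamma_{ab}=\frac i2\operatorname{tr}\rho[\gamma_a,\gamma_b]$ has symbol $\rho_\Gamma=2^{-N}\exp(\frac i2\theta^T\Gamma\theta)$. The map $R_m$ is the substitution $\theta_A\to i\theta_A$. We need three facts.

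*Local channels.* A Gaussian channel adjoins a Gaussian ancilla, rotates the Majorana operators orthogonally, and discards modes. If it acts on one side of $m$, it cannot increase $\|\cdot\|_{(m)}$ on even operators. Indeed, $R_m$ sends the ancilla to another state, and it commutes with the other two steps, which do not increase the trace norm.

*Grassmann operations.* For a complex vector $v$, let $\theta(v)=\sum_av_a\theta_a$ and $\partial(v)=\sum_av_a\,\partial/\partial\theta_a$ act from the left. On operators they are $O\mapsto\frac12(\gamma(v)O\pm\hat O\gamma(v))$, where $\hat O$ is $O$ conjugated by parity. We have $\|\gamma(v)\|=|v|$ for real $v$, and $\|\gamma(v)\|\le\sqrt2|v|$ in general. Commuting either operation past $R_m$ only changes the phases of the components of $v$. Therefore

$$\|\theta(v)O\|_{(m)},\ \|\partial(v)O\|_{(m)}\le\sqrt2\,|v|\,\|O\|_{(m)}.\tag{3}$$

*Continuity.* Write $\Gamma'-\Gamma=\sum_jt_j(u_jv_j^T-v_ju_j^T)$ with orthonormal vectors and $t_j\ge0$. Then $\rho_{\Gamma'}=\prod_j(1+it_j\theta(u_j)\theta(v_j))\rho_\Gamma$, and Eq. (3) gives

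$$|\mathcal E_m(\Gamma')-\mathcal E_m(\Gamma)|\le2\sum_jt_j=\|\Gamma'-\Gamma\|_1 .\tag{4}$$

This inequality appears in differential form in Ref. [6].

## III. Covariance bounds on the fermionic GMN

For a cut $m=A|B$, write

$$\Gamma=\begin{pmatrix}\Gamma_A&X\\-X^T&\Gamma_B\end{pmatrix},\qquad D_A=1+\Gamma_A^2,\qquad D_B=1+\Gamma_B^2 .$$

We write $X_m$ for $X$ when the cut matters. With inverses taken on the support, define $H_B=X^TD_A^{-1/2}X$ and $H_A=XD_B^{-1/2}X^T$. For $0<\lambda\le\frac12$, the *junction term* of the cut is

$$\Delta_m^{(\lambda)}=\operatorname{tr}\big[(X^TX-H_B^2)^{\lambda/2}\big]+\operatorname{tr}\big[(XX^T-H_A^2)^{\lambda/2}\big].\tag{5}$$

To interpret it, take a Gaussian purification $\Psi$ with environment $E$ and covariance

$$\Omega=\begin{pmatrix}\Gamma_A&X&Y\\-X^T&\Gamma_B&Z\\-Y^T&-Z^T&\Gamma_E\end{pmatrix},\qquad\Omega^2=-1 .$$

Purity gives $D_A=XX^T+YY^T$ and $D_B=X^TX+ZZ^T$. Setting $K_1=X^TD_A^{-1/2}Y$ and $K_2=XD_B^{-1/2}Z$, we obtain

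$$X^TX=H_B^2+K_1K_1^T,\qquad XX^T=H_A^2+K_2K_2^T.\tag{6}$$

Thus $\Delta^{(\lambda)}_m=\|K_1\|_\lambda^\lambda+\|K_2\|_\lambda^\lambda$. It measures the modes that are correlated both across the cut and with the environment.

**Theorem 1.** *Every fermionic Gaussian state has the following properties, for all $0<\lambda\le\frac12$.*

*(i) The fGMN obeys*

$$\min_m\big(\mathcal E_m-10\Delta_m^{(\lambda)}\big)-2\lambda\ln M\;\le\;\mathcal G\;\le\;\mathcal E_{\min}.\tag{7}$$

*(ii) With $q=\lambda/2$ and a constant depending only on $\lambda$,*

$$\Delta_m^{(\lambda)}\le C_\lambda\big(\|X^TY\|_q^q+\|XZ\|_q^q\big).\tag{8}$$

*If the right side vanishes for every cut, then $\mathcal G=\mathcal E_{\min}$.*

*(iii) Whatever the size of the junction term,*

$$\mathcal G\ge\tfrac19\min_m\|X_m\|_2^2-\ln M.\tag{9}$$

The bipartite quantity $\mathcal E_m$ is computable from $\Gamma$ [4,6]. The bounds (7) and (9) therefore need only matrices of size $O(N)$ for each cut, whereas the SDP uses matrices of size $2^N$.

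The proof of (i) uses the following lemma, proved in Appendix A.

**Lemma.** *Let $\omega$ be a Gaussian state on $S\cup E$, where $S=A\cup B$, and let $K$ be the $S$–$E$ block of its covariance. Let $0\preceq\Pi\preceq I$ be an even operator on $E$, and set $\tau=\operatorname{tr}_E(\Pi\omega)$. Then, for $0<\lambda\le\frac12$,*

$$\|\tau\|_{(m)}\ge(\operatorname{tr}\tau)^{1/(1-\lambda)}\,\|\omega_S\|_{(m)}\,e^{-8\|K\|_\lambda^\lambda}.$$

*Proof of (i):* We show that every even $\sigma$ with $0\preceq\sigma\preceq\rho$ satisfies

$$\|\sigma\|_{(m)}\ge(\operatorname{tr}\sigma)^{1/(1-\lambda)}\exp\big(\mathcal E_m-10\Delta_m^{(\lambda)}\big).\tag{10}$$

This suffices. The traces $p_m=\operatorname{tr}\sigma_m$ in Eq. (1) sum to one, so convexity gives $\sum_mp_m^{1/(1-\lambda)}\ge M^{-\lambda/(1-\lambda)}\ge M^{-2\lambda}$.

Any such $\sigma$ equals $\operatorname{tr}_E(\Pi\Psi)$ for some $0\preceq\Pi\preceq I$ on $E$ [8]. Since $\sigma$ is even and $\Psi$ has definite parity, $\Pi$ can be averaged to be even. The Lemma is too weak to apply directly to $\Psi$, whose correlations with $E$ may be large. We first remove most of them by local channels.

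Let $V=(X\ \ Y)$, and let $\Omega'$ be the restriction of $\Omega$ to $B\cup E$. From $\Omega^2=-1$,

$$VV^T=D_A,\qquad V^TV=1+\Omega'^2,\qquad\Gamma_AV=-V\Omega'.$$

Hence $U=D_A^{-1/2}V$ is a partial isometry with $U^T\Gamma_AU=-U^TU\Omega'$. The kernels of $D_A$ and $V^TV$ are invariant under $\Gamma_A$ and $\Omega'$ respectively. These matrices square to $-1$ there, so both kernels have even dimension.

Side $A$ now performs the following channel.

1. It discards $\ker D_A$.
2. It embeds its remaining modes into a private copy of $B\cup E$, using $U^T$.
3. It fills $\ker V^TV$ with an ancilla whose covariance is the restriction of $-\Omega'$. The private copy now has covariance $-\Omega'$.
4. It discards its copy of $E$.

This channel replaces $\Gamma_A$ by $-\Gamma_B$. It multiplies the covariances between $A$ and all other modes on the left by $T_A=X^TD_A^{-1/2}$.

Side $B$ performs the analogous channel and then flips the sign of its output Majorana operators. This replaces $\Gamma_B$ by $-\Gamma_A$, with multiplier $T_B=XD_B^{-1/2}$.

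Together the channels turn $\Psi$ into a Gaussian state $\omega$ with

$$\Gamma(\omega_S)=\begin{pmatrix}-\Gamma_B&X'\\-X'^T&-\Gamma_A\end{pmatrix},\qquad X'=H_BT_B^T,\qquad K=\begin{pmatrix}K_1\\K_2\end{pmatrix}.$$

They turn $\sigma$ into $\operatorname{tr}_E(\Pi\omega)$ without increasing its $(m)$-norm. Since $\|K\|_\lambda^\lambda\le\Delta_m^{(\lambda)}$, the Lemma gives

$$\|\sigma\|_{(m)}\ge(\operatorname{tr}\sigma)^{1/(1-\lambda)}\,\|\omega_S\|_{(m)}\,e^{-8\Delta_m^{(\lambda)}}.\tag{11}$$

It remains to compare $\omega_S$ with $\rho$. Write $|X|=(X^TX)^{1/2}$. By Eq. (6) and operator monotonicity of the square root, $|X|\succeq H_B$. Also $\operatorname{tr}|X|=\|(H_B\ \ K_1)\|_1\le\operatorname{tr}H_B+\|K_1\|_1$. The same argument applies to $X^T$, so

$$\big\||X|-H_B\big\|_1\le\|K_1\|_1,\qquad\big\||X^T|-H_A\big\|_1\le\|K_2\|_1 .$$

The polar decomposition $X=J|X|$ gives $|X|T_B^T=J^TH_A$ and $J^T|X^T|=X^T$. Therefore

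$$X'-X^T=(H_B-|X|)\,T_B^T+J^T(H_A-|X^T|).$$

The matrices $T_B$, $J$, $K_1$ and $K_2$ are contractions, so $\|X'-X^T\|_1\le\|K_1\|_1+\|K_2\|_1\le\Delta_m^{(\lambda)}$.

If $X'$ is replaced by $X^T$, the covariance of $\omega_S$ becomes $-\Gamma$ with the two sides exchanged. Its partially transposed symbol is then $\rho(i\theta_A,-\theta_B)$, which has trace norm $e^{\mathcal E_m}$. Equation (4) now gives $\ln\|\omega_S\|_{(m)}\ge\mathcal E_m-2\Delta_m^{(\lambda)}$. Inserting this in Eq. (11) proves Eq. (10). ∎

*Proof of (ii):* We use a theorem of Ricard [9]. For every $q>0$, positive semidefinite matrices obey $\|x^{1/2}-y^{1/2}\|_{2q}\le c_q\|x-y\|_q^{1/2}$, with $c_q$ independent of the dimension.

Take $x=V^TV$, and let $y$ be its block-diagonal part with respect to $B$ and $E$. Then $\|x-y\|_q^q=2\|X^TY\|_q^q$. The $B$–$E$ block of $x^{1/2}=V^TD_A^{-1/2}V$ is $K_1$, and that of $y^{1/2}$ is zero. Hence $\|K_1\|_\lambda^\lambda\le C_\lambda\|X^TY\|_q^q$. Exchanging $A$ and $B$ gives the bound on $K_2$. If all junction terms vanish, let $\lambda\to0$ in Eq. (7). ∎

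*Proof of (iii):* Take the singular value decomposition $X=\sum_js_ju_jv_j^T$. Define the commuting operators $g_j=i\gamma(u_j)\gamma(v_j)$ and the witness

$$W=\prod_j(1+k_jg_j)\succ0,\qquad k_j=s_j/4\le\tfrac14 .$$

Then $\|W^{R_m^{-1}}\|=\prod_j(1+k_j^2)^{1/2}$ and $W^{-1}=\prod_j(1-k_jg_j)/(1-k_j^2)$.

Let $G=\sum_jk_j(u_jv_j^T-v_ju_j^T)$. We combine the Gaussian overlap formula [7] with the inequality $\ln|\det(1+T)|\le\operatorname{tr}T+\frac12\|T\|_2^2$ for real $T$:

$$\ln\operatorname{tr}\Big[\rho\prod_j(1-k_jg_j)\Big]=\tfrac12\ln\det(1+\Gamma G)\le\sum_j\big(-k_js_j+\tfrac12k_j^2\big).$$

For $0\preceq\sigma\preceq\rho$, the Cauchy–Schwarz inequality gives $(\operatorname{tr}\sigma)^2\le\operatorname{tr}(\sigma W)\operatorname{tr}(\rho W^{-1})$. Using Eq. (2) and $\ln(1-k_j^2)\ge-\frac{16}{15}k_j^2$,

$$\ln\frac{\|\sigma\|_{(m)}}{(\operatorname{tr}\sigma)^2}\ge\sum_j\Big(k_js_j-\tfrac{31}{15}k_j^2\Big)=\tfrac{29}{240}\|X\|_2^2\ge\tfrac19\|X\|_2^2 .$$

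Insert this in Eq. (1) and use $\sum_mp_m^2\ge1/M$. ∎

Property (iii) is a multiparty counterpart of the bipartite Hilbert–Schmidt lower bound in Ref. [6].

## IV. Evaluating the fermionic GMN for large parties

We now fix $P$ and work on $\mathbb Z^d$, with finitely many modes per site. Lattice distances are in the maximum norm. The constants $c,C>0$ do not depend on $L$.

### A. Ground states

Consider a translation-invariant pure Gaussian state whose covariance has Fourier symbol $a(k)$. We assume that $a$ is smooth outside a closed set $\Sigma$, with

$$\|\partial^\mu a(k)\|\le C_\mu\operatorname{dist}(k,\Sigma)^{-|\mu|}\tag{12}$$

for every multi-index $\mu$. We also assume that $Cr^{-\nu}$ balls of radius $r$ cover $\Sigma$, for all $r\le1$. Fermi points and Dirac cones have $\nu=0$, and a regular Fermi surface has $\nu=d-1$. We call the state *gapped* if $a$ is smooth everywhere, as it is for a gapped finite-range Hamiltonian.

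The parties are disjoint regions whose union has diameter $O(L)$, and $E$ is the rest of the lattice. We require junctions to have codimension two. Precisely, for $1\le\ell\le L$, at most $C(L/\ell)^{d-2}$ cubes of the grid with spacing $\ell$ may lie within distance $\ell$ of three different regions among $A_1,\dots,A_P,E$. This holds for any fixed arrangement of cubes from the grid with spacing $L$, such as consecutive intervals in a chain.

**Theorem 2.** *The reduced state of the parties satisfies $0\le\mathcal E_{\min}-\mathcal G\le\epsilon(L)$, with $\epsilon(L)$ as follows.*

| Case | Example | $\epsilon(L)$ |
|---|---|---|
| gapped, $d=1$ | noncritical Kitaev chain | $o(1)$ |
| gapped, $d\ge2$ | band insulator | $O(L^{d-2})$ |
| $0\le\nu<d-2$ | Weyl semimetal, $d=3$ | $O(L^{d-2})$ |
| $\nu=d-2\ge0$ | Dirac cones, $d=2$ | $O(L^{d-2}\ln L)$ |
| $\nu=d-1$ | critical chain, Fermi surface | $O(L^{d-1})$ |

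The proof is in Appendix B. The error is also of lower order than the negativity itself. Suppose that the parties are unions of grid cubes, linked into a connected graph by common faces across which the covariance does not vanish. Appendix B shows that $\min_m\|X_m\|_2^2\ge cL^{d-1}$. This improves to $cL^{d-1}\ln L$ if $\nu=d-1$ and, for each face normal, $a$ jumps across a smooth piece of $\Sigma$ transverse to that normal. Such enhancements are familiar from the entanglement entropy [10].

Combining these estimates with property (iii) gives

$$\lim_{L\to\infty}\mathcal G/\mathcal E_{\min}=1$$

in the three middle rows of the table, and in the last row under the jump condition. This is the saturation asked about in Ref. [1], including the logarithmic case.

For example, take $P$ consecutive intervals of length $L$ in the critical Kitaev chain. Theorem 2 gives $\mathcal G=\mathcal E_{\min}+O(1)$. If we take the field-theory value $\frac{1}{8}\ln L+O(1)$ for the bipartite negativity of adjacent intervals [4,11], it follows that $1+2\mathcal N^F$ grows as $L^{1/8}$ for every fixed $P$.

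### B. Thermal states

At nonzero temperature the environment is correlated with the whole interface, so the junction term can be as large as the negativity. An exactly solvable family shows that the resulting loss is real.

Place the parties in a row. Join each neighboring pair $A_i,A_{i+1}$ by $n$ Majorana dimers $g_{ij}=i\gamma\gamma'$, with $\gamma$ in $A_i$, $\gamma'$ in $A_{i+1}$, and no Majorana operator used twice. Let

$$\rho=2^{-N}\prod_{i=1}^{P-1}\prod_{j=1}^n(1+s_jg_{ij}),\qquad0\le s_j\le s_*<1.\tag{13}$$

A stack of $n$ Kitaev chains at the dimer point and at nonzero temperature, cut into strips, has this form up to local ancillas. Define the Rényi divergence of a biased coin from a fair one,

$$\delta_\alpha(s)=\frac1{\alpha-1}\ln\frac{(1+s)^\alpha+(1-s)^\alpha}2 .$$

**Theorem 3.** *For the state (13), $\mathcal E_{\min}=\frac12\sum_j\delta_2(s_j)$. With $\alpha=\frac{2P-2}{2P-3}$,*

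$$-C\Big[1+\big(\textstyle\sum_js_j^2\big)^{1/2}\Big]\le\mathcal G-\frac12\sum_j\delta_\alpha(s_j)\le C\ln(n+1),$$

*where $C$ depends only on $P$ and $s_*$.*

The proof is in Appendix C. For $0<s<1$, the function $\delta_\alpha(s)$ is strictly increasing in $\alpha$. For $P\ge3$, the stacked chains therefore have a strictly smaller area-law coefficient for $\mathcal G$ than for $\mathcal E_{\min}$, at every finite nonzero temperature.

At high temperature the failure is universal.

**Theorem 4.** *Let $d\ge2$, and let $H=\frac i4\sum h_{ab}\gamma_a\gamma_b$ be translation invariant and of finite range, with some coupling between sites whose first coordinates differ. Let the parties be $P$ adjacent cubes of side $L$ along the first axis. For the Gibbs state at sufficiently small inverse temperature $\beta>0$,*

$$\limsup_{L\to\infty}\left|\frac{\mathcal G}{\mathcal E_{\min}}-\frac{P-1}{2P-3}\right|\le C\beta ,$$

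*with $C$ independent of $\beta$.*

The proof is in Appendix D. Three parties thus retain two thirds of the bipartite value. The proof also gives $\mathcal G\ge c_\beta L^{d-1}$ for large $L$. The thermal sudden death of fermionic GME, known for parties of fixed size [1,12], therefore moves to infinite temperature as the parties grow. This resembles the activation of GME by many copies [13].

## V. Outlook

For Gaussian states, the fGMN lies within a computable junction term of the minimum bipartite negativity. That term is subleading in the ground states considered here. In high-temperature Gibbs states the two measures differ at leading order, so a correction to the bipartite value cannot be avoided.

Our bounds do not give an exact covariance formula, and they need not be informative for a few weakly entangled modes, where the SDP is available. Two further questions remain open. Theorem 4 suggests asking whether $\mathcal G\ge c\,\mathcal E_{\min}-C\ln M$ holds for all Gaussian states with universal constants; it shows that $c$ could not exceed $\frac12$. One would also like a version of Eq. (10) for interacting ground states.

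## Appendix A: Conditioning on a weakly correlated environment

We prove the Lemma. Take the singular value decomposition $K=\sum_j\kappa_ju_jw_j^T$, with $\kappa_j\le1$. As a symbol,

$$\omega=\prod_j\big(1+i\kappa_j\theta(u_j)\theta(w_j)\big)\,\omega_S\,\omega_E .$$

Expand the product and trace over $E$ against $\Pi$. Each $\theta(w_j)$ is a contraction in trace norm, and terms that are odd on $E$ drop out. Hence

$$\tau=F\omega_S,\qquad F=\sum_Tc_T\prod_{j\in T}\theta(u_j),\qquad c_\emptyset=\operatorname{tr}\tau,\qquad|c_T|\le\prod_{j\in T}\kappa_j ,$$

where $T$ runs over sets of indices.

The operator $\mathsf N_j=\theta(u_j)\partial(u_j)$ keeps the monomials of $F$ that contain $\theta(u_j)$. With $\mathsf N_T=\prod_{j\in T}\mathsf N_j$, inclusion–exclusion gives

$$(\operatorname{tr}\tau)\,\omega_S=\sum_T(-1)^{|T|}(\mathsf N_TF)\,\omega_S.\tag{A1}$$

We bound each term in two ways.

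First, let $\Gamma_S$ be the covariance of $\omega_S$. Then $\partial(u)\omega_S=i\theta(\Gamma_S^Tu)\omega_S$. The Leibniz rule gives, for any polynomial $F'$,

$$(\mathsf N_jF')\,\omega_S=\theta(u_j)\big[\partial(u_j)-i\theta(\Gamma_S^Tu_j)\big](F'\omega_S).$$

By Eq. (3) and $\|\Gamma_S\|\le1$, the operation on the right has norm at most $4$. Iterating,

$$\|(\mathsf N_TF)\omega_S\|_{(m)}\le4^{|T|}\|\tau\|_{(m)}.\tag{A2}$$

Second, $\mathsf N_TF$ contains only monomials indexed by supersets of $T$. Equation (3) and the bound on the coefficients give

$$\|(\mathsf N_TF)\omega_S\|_{(m)}\le\|\omega_S\|_{(m)}\,e^{\sqrt2\sum_j\kappa_j}\prod_{j\in T}\sqrt2\,\kappa_j.\tag{A3}$$

Take the geometric mean of (A2) and (A3) with weights $1-\lambda$ and $\lambda$, and sum over $T$ in (A1):

$$(\operatorname{tr}\tau)\,\|\omega_S\|_{(m)}^{1-\lambda}\le\|\tau\|_{(m)}^{1-\lambda}\,e^{\sqrt2\lambda\sum_j\kappa_j}\prod_j\big(1+2^{2-3\lambda/2}\kappa_j^\lambda\big).$$

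We have $\kappa_j\le\kappa_j^\lambda$, and $\sqrt2\lambda+2^{2-3\lambda/2}\le4$ on $[0,\frac12]$ by convexity. The right side is thus at most $\|\tau\|_{(m)}^{1-\lambda}e^{4\|K\|_\lambda^\lambda}$. Raising both sides to the power $1/(1-\lambda)\le2$ proves the Lemma. ∎

## Appendix B: Junction terms in ground states

Let $\Omega$ be the covariance of the lattice state, and let $\chi_Q$ project onto a set $Q$ of sites. The singular values of $X^TY$ and $XZ$ do not depend on the purification, because $\Gamma$ fixes $YY^T$ and $ZZ^T$. We may therefore evaluate Eq. (8) with the physical environment. Fix $0<q\le\frac14$.

### 1. One cube

Let $Q$ be a cube of side $\ell$, and let $Q'$ be the set of sites at distance at least $\ell$ from it. We claim that

$$\|\chi_Q\Omega\chi_{Q'}\|_q^q\le C\ell^\nu.\tag{B1}$$

Consider first a bounded Fourier multiplier $b$ supported in a ball of radius $1/\ell$ around $k_0$. Fix $x_0\in Q$. Up to phases, the Fourier kernel from this ball to $Q$ is $e^{i(k-k_0)\cdot(x-x_0)}$. Its $n$-th Taylor term has rank at most $C(n+1)^d$ and norm at most $C^{n+1}/n!$. Summing, $\|\chi_Qb\|_p^p\le C_p\|b\|_\infty^p$ for every $0<p\le1$.

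Now set $r_j=2^j/\ell$. By mollifying indicator functions, choose cutoffs $\eta_j$ that equal one within distance $r_j$ of $\Sigma$, vanish beyond $3r_j$, and obey $|\partial^\mu\eta_j|\le C_\mu r_j^{-|\mu|}$. Then $a=\sum_{j\ge0}a_j$ is a finite sum, with $a_0=a\eta_0$ and $a_j=a(\eta_j-\eta_{j-1})$.

The support of $a_j$ is covered by $C\ell^\nu2^{jd}$ balls of radius $1/\ell$, so

$$\|\chi_Qa_j\|_p^p\le C_p\,\ell^\nu2^{jd}.$$

For $j\ge1$, Eq. (12) gives $\|\partial^\mu a_j\|_\infty\le C_\mu r_j^{-|\mu|}$. By Jackson's approximation theorem, for every integer $s\ge1$, $a_j$ is uniformly within $C_s(\ell r_j)^{-s}$ of a trigonometric polynomial of degree less than $\ell$ in each variable. Such a polynomial does not couple $Q$ to $Q'$. Hence $\|\chi_Qa_j\chi_{Q'}\|\le C_s2^{-js}$, and this is trivially true for $j=0$.

The inequality $\|T\|_q^q\le\|T\|^{q/2}\|T\|_{q/2}^{q/2}$ now gives

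$$\|\chi_Qa_j\chi_{Q'}\|_q^q\le C\ell^\nu2^{j(d-sq/2)}.$$

Taking $s>2d/q$ and summing over $j$ proves (B1).

In the gapped case, Jackson's theorem applies to $a$ itself. Since the rank is $O(\ell^d)$, Eq. (B1) then holds with any negative exponent $\nu$.

### 2. Proof of Theorem 2

Cover $A$ by $O(1)$ dyadic cubes with side in $(L/2,L]$. Subdivide a cube of side $\ell$ whenever it meets $A$ and lies at distance less than $\ell$ from both $B$ and $E$. The process stops at single sites at the latest.

By the junction assumption, there are at most $C(L/\ell)^{d-2}$ final cubes of side $\ell$. Each one that meets $A$ is at distance at least $\ell$ from $B$ or from $E$. Using $\|\Omega\|=1$ and (B1),

$$\|X^TY\|_q^q\le\sum_Q\|\chi_B\Omega\,\chi_{Q\cap A}\,\Omega\chi_E\|_q^q\le CL^{d-2}\sum_{\ell=2^j\le L}\ell^{\,\nu-d+2}.$$

The same bound holds for $XZ$. It is of order $L^\nu$, $L^{d-2}\ln L$ or $L^{d-2}$ when $\nu$ is greater than, equal to or less than $d-2$, respectively. Theorem 1 with $\lambda=\frac12$ gives the last four rows of the table.

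For a gapped chain, $\Delta_m^{(\lambda)}\to0$ at each fixed $\lambda$. Thus $\limsup_L(\mathcal E_{\min}-\mathcal G)\le2\lambda\ln M$, and we let $\lambda\to0$. ∎

### 3. Size of the leading term

Under the connectivity assumption, every cut separates two cubes with a common face, say normal to $e_1$. Let $w(z)$ be the squared Hilbert–Schmidt norm of the block of $\Omega$ at displacement $z$. Counting pairs of sites gives

$$\|X\|_2^2\ge cL^{d-1}\sum_{|z|\le L/2}|z_1|\,w(z),\tag{B2}$$

which is the area-law bound.

For $\nu=d-1$, consider

$$\phi_i(t)=\int\frac{d^dk}{(2\pi)^d}\,\|a(k+te_i)-a(k)\|_2^2=4\sum_zw(z)\sin^2\frac{tz_i}2 .$$

Momenta within $2t$ of $\Sigma$ contribute $O(t)$. By Eq. (12), a dyadic shell at distance $r\ge2t$ contributes $O(t^2/r)$. So $\phi_i(t)\le Ct$. Averaging over $0\le t\le2\pi/R$ gives $\sum_{|z|\ge R}w(z)\le C/R$, and hence also $\sum_{|z|\le R}|z|^2w(z)\le CR$.

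The jump of $a$ gives $\phi_1(t)\ge ct$ for small $t$. The ranges $|z|<\zeta/t$ and $|z|>1/(\zeta t)$ contribute at most $C\zeta t$ to $\phi_1(t)$. Fix $\zeta$ small and use $4\sin^2(x/2)\le2|x|$ to get

$$\sum_{\zeta/t\le|z|\le1/(\zeta t)}|z_1|\,w(z)\ge c/4 .$$

The sum in (B2) contains a number of disjoint windows of this kind proportional to $\ln L$. Thus $\|X\|_2^2\ge cL^{d-1}\ln L$.

## Appendix C: Thermal Majorana dimers

We prove Theorem 3. Let $k=P-1$ be the number of links, so that $1/\alpha=1-1/(2k)$. Write $\langle\cdot\rangle$ for the uniform average over $u\in\{\pm1\}^n$, and set $f(u)=\prod_j(1+s_ju_j)$. With $g_i=(g_{i1},\dots,g_{in})$, the state is $\rho=2^{-N}\prod_if(g_i)$. The $g_{ij}$ commute, and their joint eigenspaces have equal dimensions.

The partial transpose acts on multilinear polynomials in the $g_{ij}$ by $g\to ig$ on severed links and by $g\to\pm g$ on the others. Each severed link therefore contributes $\frac12\sum_j\ln(1+s_j^2)$ to $\mathcal E_m$. This gives the formula for $\mathcal E_{\min}$.

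Our target for $e^{\mathcal G}$ is

$$\Lambda=\langle f^\alpha\rangle^{k/\alpha}=\exp\Big(\tfrac12\sum_j\delta_\alpha(s_j)\Big).$$

*Upper bound.* For an integer $a$, let $f_a$ equal $f$ where $a\le\ln f<a+1$, and zero elsewhere. Only $O(n)$ of these functions are nonzero. With $w_a=\langle f_a\rangle$, they obey

$$\langle f_a^2\rangle\le e^{a+1}w_a,\qquad w_ae^{(\alpha-1)a}\le\langle f^\alpha\rangle .$$

Split $\rho$ into the $O(n^k)$ nonzero positive pieces $2^{-N}\prod_if_{a_i}(g_i)$. The substitution $u\to iu$ in a multilinear polynomial preserves its mean square modulus, by Parseval's identity. Across the cut that severs only link $i$, a piece thus has norm at most

$$\langle f_{a_i}^2\rangle^{1/2}\prod_{l\ne i}w_{a_l}\le\Big(\frac{e^{a_i+1}}{w_{a_i}}\Big)^{1/2}\prod_lw_{a_l}.$$

Assign each piece to the cut $i$ that minimizes this bound. The minimum is at most the geometric mean over $i$, which is

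$$\prod_i\big(w_{a_i}e^{(\alpha-1)(a_i+1)}\big)^{1/\alpha}\le e^{1/2}\Lambda .$$

Equation (1) and the triangle inequality give $e^{\mathcal G}\le Cn^k\Lambda$.

*Lower bound.* Let $\varphi=f^\alpha/\langle f^\alpha\rangle$, which is a product probability density with respect to $\langle\cdot\rangle$. Then $\sqrt\varphi=\prod_j(x_j+y_ju_j)$ with real coefficients obeying $x_j^2+y_j^2=1$. For $W_i=\sqrt{\varphi(g_i)}$, the operator $W_i^{R_m^{-1}}$ is therefore unitary whenever $m$ severs link $i$.

Every cut severs some link. Equation (2) gives $\|\sigma_m\|_{(m)}\ge\operatorname{tr}(\sigma_m\min_iW_i)$, with the minimum taken in the joint eigenbasis. Summing over $m$ and using $f=\langle f^\alpha\rangle^{1/\alpha}\varphi^{1-1/(2k)}$,

$$e^{\mathcal G}\ge\operatorname{tr}\big(\rho\min_iW_i\big)=\Lambda\;\mathbb E\left[\frac{\min_i\varphi(u^i)^{1/2}}{\prod_i\varphi(u^i)^{1/(2k)}}\right],$$

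where $u^1,\dots,u^k$ are independent samples from $\varphi$.

Under $\varphi$, the variance of $\ln\varphi$ is at most $v=\alpha^2\sum_j\operatorname{artanh}^2s_j\le C\sum_js_j^2$. By Chebyshev's inequality, all $k$ values $\ln\varphi(u^i)$ lie within $\sqrt{2v}$ of their common mean with probability at least $2^{-k}$. On this event the ratio in brackets is at least $e^{-\sqrt{2v}}$. Hence $e^{\mathcal G}\ge2^{-k}e^{-\sqrt{2v}}\Lambda$. ∎

## Appendix D: High-temperature Gibbs states

We prove Theorem 4 by reducing it to Theorem 3. The idea of removing diagonal covariance blocks with local channels comes from the bipartite bounds of Ref. [6].

Given $\rho_{\Gamma_1}\otimes\rho_{\Gamma_2}$, each party can keep the combinations $\sqrt{1-\varepsilon}\,\gamma^{(1)}+\sqrt\varepsilon\,\gamma^{(2)}$ and discard its other modes. Apply this channel to the operators $\sigma_m\otimes\rho_{\Gamma_2}$, where $\{\sigma_m\}$ is optimal for $\rho_{\Gamma_1}$ in Eq. (1). This gives

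$$\mathcal G\big((1-\varepsilon)\Gamma_1+\varepsilon\Gamma_2\big)\le\mathcal G(\Gamma_1)+\max_m\mathcal E_m(\Gamma_2).\tag{D1}$$

The same inequality holds with $\mathcal G$ replaced by $\mathcal E_{\min}$.

The Gibbs covariance is $-\tan(\beta h/2)$. Its norm $\eta$ is at most $\beta\|h\|/2$, and we take $\beta\|h\|\le\frac12$. The power series shows that its entries decay exponentially with distance. Split its restriction to the parties as

$$\Gamma=\Gamma_0+\Gamma_{\rm loc}+\Gamma_{\rm err}.$$

Here $\Gamma_{\rm loc}$ contains the blocks within single parties. The matrix $\Gamma_0$ contains the entries between consecutive cubes for which both sites lie within $L/3$ of the common face. Then $\|\Gamma_{\rm loc}\|\le\eta$, and $\|\Gamma_{\rm err}\|_1\to0$ as $L\to\infty$.

The $P-1$ interfaces in $\Gamma_0$ involve disjoint sets of modes, and they share the same off-diagonal block $X_0$, with $\|X_0\|\le\eta$. After local rotations, $\Gamma_0$ describes the state (13), where the $s_j$ are the singular values of $X_0$ and $n=O(L^d)$.

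Set $\varepsilon=2\eta$ and $\Gamma_*=(\Gamma_{\rm loc}+\Gamma_{\rm err})/\varepsilon$. For large $L$, both $\Gamma_*$ and $\Gamma_0/(1-\varepsilon)$ are valid covariances, and the latter has norm at most $\frac12$. A block-diagonal covariance has $\mathcal E_m=0$. Equation (4) therefore gives $\mathcal E_m(t\Gamma_*)=o(1)$ for $|t|\le1$. Apply (D1) to the identities

$$\Gamma=(1-\varepsilon)\frac{\Gamma_0}{1-\varepsilon}+\varepsilon\Gamma_*,\qquad(1-\varepsilon)\Gamma_0=(1-\varepsilon)\Gamma+\varepsilon\big[-(1-\varepsilon)\Gamma_*\big].$$

The result is

$$\mathcal G\big((1-\varepsilon)\Gamma_0\big)-o(1)\le\mathcal G(\Gamma)\le\mathcal G\big(\Gamma_0/(1-\varepsilon)\big)+o(1),$$

and likewise for $\mathcal E_{\min}$.

For small $\beta$, the assumed coupling makes the covariance nonzero at some fixed displacement with $z_1\ne0$. Hence $\sum_js_j^2\ge c_\beta L^{d-1}$. Since $d\ge2$, both error terms in Theorem 3 are $o(\sum_js_j^2)$.

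Finally, $\delta_\alpha(s)=\frac\alpha2s^2+O(s^4)$, while $s_j$ and $\varepsilon$ are $O(\beta)$. Therefore

$$\mathcal G=\frac\alpha4\big(1+O(\beta)+o(1)\big)\sum_js_j^2,\qquad\mathcal E_{\min}=\frac12\big(1+O(\beta)+o(1)\big)\sum_js_j^2 .$$

Their ratio is $\alpha/2=(P-1)/(2P-3)$, up to $O(\beta)+o(1)$. ∎
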